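\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\g{\gamma}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\Bi{\mathrm{Bin}}
\newcommand\Var{\operatorname{Var}}
\newcommand\floor[1]{\lfloor #1\rfloor}
\newcommand\ceil[1]{\lceil #1\rceil}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Quasi-Cliques in Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $\g\in(0,1)$, write $\omega_\g(G)$ for the maximum order of a subgraph of $G$ with edge density at least~$\g$. Balister, Bollob\'as, Sahasrabudhe and Veremyev proved that, for fixed $0<p<\g<1$, with high probability $\omega_\g(G_{n,p})$ takes one of two explicit consecutive values. We give a short, self-contained proof of their theorem. Like them, we apply the second moment method to a restricted family of quasi-cliques. Our family is chosen so that one Chernoff bound controls every overlap, whatever its size and however many edges it contains.
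\end{abstract}

\section{Introduction}

For a set $A$ of vertices in a graph $G$, let $e(A)$ be the number of edges that $A$ spans. The set $A$ is a \emph{clique} if $e(A)=\binom{|A|}{2}$, and a $\g$-\emph{quasi-clique} if $e(A)\ge\g\binom{|A|}{2}$. The second notion goes back to work of Abello, Pardalos and Resende~\cite{APR} on telecommunications data. We write $\omega_\g(G)$ for the maximum size of a $\g$-quasi-clique in~$G$.

Balister, Bollob\'as, Sahasrabudhe and Veremyev~\cite{BBSV} showed that in a dense binomial random graph this parameter is concentrated on two explicit values. Bogerd~\cite{Bogerd} used their theorem to treat inhomogeneous random graphs, and Le, Pavan, P\'erez-Gim\'enez and Vinodchandran~\cite{LPPV} found the asymptotic size of the largest quasi-biclique in a random bipartite graph. Gamarnik and Zadik~\cite{GZ} adapted the method of~\cite{BBSV} to densest subgraphs of polynomial order; see also El Cheairi and Gamarnik~\cite{EG}. Recently, Akhmejanova and Kozhevnikov~\cite{AK} proved a general two-point concentration theorem for sparse induced subgraphs, which, as they note, does not cover quasi-cliques.

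The difficulty lies in the lower bound: two quasi-cliques may share an unusually dense set, and such pairs inflate the second moment. The remedy in~\cite{BBSV} is to count only \emph{flat} quasi-cliques, which have a prescribed number of edges and no overly dense subset. The proof there estimates ratios of hypergeometric probabilities to show that flatness is typical. It then makes a second analysis of ratios for the joint distribution of $e(A)$, $e(B)$ and $e(A\cap B)$, sums over the values of $e(A\cap B)$, and treats small and large intersections by different arguments.

We keep the idea of imposing a condition on every subset, which we take from~\cite{BBSV}, but change the condition in two ways. First, we ask for many edges \emph{outside} each subset. For a pair $A,B$ we then need only look at the edges of $B$ that do not lie in $A$. These are independent of the graph on $A$, so there is no joint distribution to estimate. Second, for an $\ell$-subset of a $k$-set we allow an error proportional to $\ell(k-\ell)$. This is the room left by the identity
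\begin{equation}\label{equ:Room}
 \frac{\ell}{k}\binom{k}{2}=\binom{\ell}{2}+\frac{\ell(k-\ell)}{2},
\end{equation}
a quantitative form of the fact that complete graphs are balanced in the sense of Erd\H{o}s and R\'enyi~\cite{ER}. With this choice, one inequality handles all sizes of intersection. Moreover, the variance and the chance of violating the condition are bounded by the same kind of geometric series. The only results we use without proof are Stirling's formula and the inequalities of Markov and Chebyshev.

\section{Notation and statement of the main result}

The random graph $G_{n,p}$ has vertex set $[n]=\{1,\dots,n\}$ and contains each possible edge independently with probability~$p$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural. Throughout, $0<p<\g<1$ are fixed, constants may depend on them, and
\[
 \alpha=\g\log\frac{\g}{p}+(1-\g)\log\frac{1-\g}{1-p}>0,
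 \qquad
 \theta=\log\frac{\g(1-p)}{p(1-\g)}>0.
\]

For cliques, the asymptotic size of the largest one in $G_{n,p}$ was studied by Grimmett and McDiarmid~\cite{GM}, and two-point concentration is due to Matula~\cite{Matula} and to Bollob\'as and Erd\H{o}s~\cite{BE}. The counterpart for quasi-cliques, which we reprove, is Theorem~1 of~\cite{BBSV}.

\begin{theorem}\label{thm:Main}
 Fix\/ $0<p<\g<1$ and\/ $\eps>0$, and put
 \[
  \kappa=\frac{2}{\alpha}\Big(\log n-\log\log n+\log\frac{e\alpha}{2}\Big).
 \]
 Then whp
 \[
  \kappa-\eps<\omega_\g(G_{n,p})<\kappa+1+\eps.
 \]
 Consequently, whp $\omega_\g(G_{n,p})$ is one of the two integers nearest to $\kappa+\frac12$.
\end{theorem}

We compare the edge probabilities $p$ and $\g$ by the standard change of measure
\begin{equation}\label{equ:Tilt}
 p^x(1-p)^{N-x}=e^{-\alpha N-\theta(x-\g N)}\,\g^x(1-\g)^{N-x},
\end{equation}
which is checked by taking logarithms. We also need the classical tail bounds of Chernoff~\cite{Chernoff} and Hoeffding~\cite{Hoeffding}, whose proofs we recall.

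\begin{lemma}\label{lem:Tails}
 For every integer $N\ge1$ and every real $t\ge0$,
 \begin{equation}\label{equ:Chernoff}
  \PP(\Bi(N,p)\ge\g N-t)\le e^{-\alpha N+\theta t}
 \end{equation}
 and, for either choice of sign,
 \begin{equation}\label{equ:Hoeffding}
  \PP\big(\pm(\Bi(N,\g)-\g N)\ge t\big)\le e^{-2t^2/N}.
 \end{equation}
\end{lemma}
\begin{proof}
For \eqref{equ:Chernoff}, multiply \eqref{equ:Tilt} by $\binom Nx$ and sum over $x\ge\g N-t$. For \eqref{equ:Hoeffding}, the function $\psi(s)=\log(1-\g+\g e^s)-\g s$ has $\psi(0)=\psi'(0)=0$ and $\psi''\le\frac14$. So $\EE e^{s(\Bi(N,\g)-\g N)}=e^{N\psi(s)}\le e^{Ns^2/8}$, and we apply Markov's inequality with $s=\pm4t/N$.
\end{proof}

The upper bound in Theorem~\ref{thm:Main} is the usual first moment argument, as in~\cite{BBSV}. Put
\[
 S=\binom k2\qquad\text{and}\qquad M_k=\binom nk e^{-\alpha S}.
\]
If $k=\kappa+O(1)$, then $k\sim\frac2\alpha\log n$, and Stirling's formula gives
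$\frac1k\log\binom nk=\log\frac{en}{k}+o(1)=\frac{\alpha\kappa}{2}+o(1)$. For such $k$ we therefore have
\begin{equation}\label{equ:Mk}
 \frac1k\log M_k=\frac\alpha2(\kappa+1-k)+o(1).
\end{equation}

\begin{lemma}\label{lem:Upper}
 For each fixed $\eps>0$, whp $\omega_\g(G_{n,p})<\kappa+1+\eps$.
\end{lemma}
\begin{proof}
Take $k=\ceil{\kappa+1+\eps}$. By \eqref{equ:Chernoff} with $t=0$, the expected number of $\g$-quasi-cliques of size $k$ is at most $M_k$, which tends to zero by~\eqref{equ:Mk}. The edge density of a larger set is the average of the densities of its $k$-subsets, so any larger $\g$-quasi-clique contains one of size~$k$. Hence whp $\omega_\g(G_{n,p})\le k-1<\kappa+1+\eps$.
\end{proof}

\section{$\g$-robust subgraphs}

Suppose that $I\subseteq A$, where $|I|=\ell$ and $|A|=k$. Of the $S$ pairs in $A$, there are $T=\binom\ell2$ inside $I$ and $R=S-T$ others. Set $\delta=\alpha/(4\theta)$, and call $A$ $\g$-\emph{robust} if
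\begin{equation}\label{equ:Robust}
 e(A)-e(I)\ge\g R-\delta\ell(k-\ell)\qquad\text{for every }I\subseteq A.
\end{equation}
Taking $I=\emptyset$ shows that a $\g$-robust set is a $\g$-quasi-clique.

Both of the remaining lemmas rest on the following estimate. For fixed $b>0$ and $k\to\infty$, the symmetry $\ell\leftrightarrow k-\ell$ and the bound $\binom k\ell\le k^\ell$ give
\begin{equation}\label{equ:Sum}
 \sum_{\ell=1}^{k-1}\binom k\ell^2e^{-b\ell(k-\ell)}
 \le2\sum_{1\le\ell\le k/2}\big(k^2e^{-bk/2}\big)^\ell=o(1/k).
\end{equation}

To show that robustness costs little, we check it when the edge probability is $\g$ and then return to $p$ by~\eqref{equ:Tilt}. This device is familiar from the truncated likelihood method in statistics; see Butucea and Ingster~\cite{BI} and Arias-Castro and Verzelen~\cite{AV}.

\begin{lemma}\label{lem:Robust}
 Let $q$ be the probability that a given $k$-set $A$ is $\g$-robust in $G_{n,p}$. There is a constant $C$ such that $q\ge e^{-\alpha S}/(Ck)$ for all large $k$.
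\end{lemma}
\begin{proof}
Let $\QQ$ be the law under which the pairs in $A$ are edges independently with probability~$\g$. Suppose that $e(A)\ge\g S$ but \eqref{equ:Robust} fails for a set $I$ of size~$\ell$. Then $2\le\ell\le k-1$ and, with $t=\delta\ell(k-\ell)$, we have both
\[
 e(A)-e(I)<\g R-t\qquad\text{and}\qquad e(I)>\g T+t.
\]
Under $\QQ$, the left-hand sides have distributions $\Bi(R,\g)$ and $\Bi(T,\g)$. Since $\max(T,R)\ge S/2$, $T/S\le\ell/k$ and $R\le k(k-\ell)$, we have
\[
 \min(T,R)\le 2TR/S\le2\ell(k-\ell).
\]
Applying \eqref{equ:Hoeffding} to the binomial with fewer trials, we see that for a given $I$ the two deviations occur together with probability at most $e^{-\delta^2\ell(k-\ell)}$. So, by~\eqref{equ:Sum},
\[
 \QQ\big(e(A)\ge\g S\text{ and $A$ is not $\g$-robust}\big)
 \le\sum_{\ell=2}^{k-1}\binom k\ell e^{-\delta^2\ell(k-\ell)}=o(1/k).
\]
On the other hand, Stirling's formula gives
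\[
 \QQ\big(e(A)=\ceil{\g S}\big)\sim\big(2\pi\g(1-\g)S\big)^{-1/2}=\Theta(1/k).
\]
Thus the graphs on $A$ that have exactly $\ceil{\g S}$ edges and make $A$ $\g$-robust have total $\QQ$-probability $\Theta(1/k)$. By \eqref{equ:Tilt}, changing the edge probability from $\g$ to $p$ multiplies the probability of each of them by at least $e^{-\alpha S-\theta}$.
\end{proof}

\section{The second moment}

Let $E_A$ be the event that $A$ is $\g$-robust in $G_{n,p}$, and let $Z_k$ be the number of $k$-sets $A$ for which $E_A$ holds. By Lemma~\ref{lem:Robust}, $\EE Z_k=\binom nk q\ge M_k/(Ck)$ for large~$k$.

\begin{lemma}\label{lem:Variance}
 If $k\to\infty$ and $M_k\ge1$, then
 \[
  \frac{\Var Z_k}{(\EE Z_k)^2}\le\frac{Ck}{M_k}+o(1).
 \]
\end{lemma}
\begin{proof}
Let $A$ and $B$ be $k$-sets with $|A\cap B|=\ell$, where $1\le\ell\le k-1$. If $E_B$ holds, then
\[
 e(B)-e(A\cap B)\ge\g R-\delta\ell(k-\ell).
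\]
The left-hand side has distribution $\Bi(R,p)$. It involves no pair inside $A$, so it is independent of~$E_A$. As $\theta\delta=\alpha/4$, the bound \eqref{equ:Chernoff} and Lemma~\ref{lem:Robust} give
\begin{equation}\label{equ:Pair}
 \frac{\PP(E_A\cap E_B)}{q^2}\le\frac{e^{-\alpha R+\alpha\ell(k-\ell)/4}}{q}
 \le Ck\,e^{\alpha T+\alpha\ell(k-\ell)/4}.
\end{equation}

Next, let $\pi_\ell$ be the proportion of ordered pairs of $k$-sets that share exactly $\ell$ vertices. Each of the $\binom k\ell$ subsets of $A$ of size $\ell$ lies in a uniformly random $k$-set with probability $\binom k\ell/\binom n\ell$, so $\pi_\ell\le\binom k\ell^2/\binom n\ell$. Now $\binom n\ell$ is the product of the first $\ell$ terms of the decreasing sequence $\frac n1,\frac{n-1}2,\frac{n-2}3,\dots$, and so
\[
 \binom n\ell\ge\binom nk^{\ell/k}\ge e^{\alpha S\ell/k},
\]
where the last step uses $M_k\ge1$. By \eqref{equ:Room}, it follows that
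\begin{equation}\label{equ:Overlap}
 \pi_\ell\le\binom k\ell^2e^{-\alpha T-\alpha\ell(k-\ell)/2}.
\end{equation}

Finally, expand $\Var Z_k$ as a sum of covariances over pairs $(A,B)$. Disjoint pairs contribute nothing, and the pairs with $A=B$ contribute at most $\EE Z_k$. For the others we multiply \eqref{equ:Pair} by \eqref{equ:Overlap}, which cancels the terms $\alpha T$. Hence
\[
 \frac{\Var Z_k}{(\EE Z_k)^2}
 \le\frac1{\EE Z_k}+Ck\sum_{\ell=1}^{k-1}\binom k\ell^2e^{-\alpha\ell(k-\ell)/4}
 \le\frac{Ck}{M_k}+o(1),
\]
by \eqref{equ:Sum}.
\end{proof}

It remains to choose $k$.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Lemma~\ref{lem:Upper} gives the upper bound. For the lower bound take $k=\floor{\kappa+1-\eps}$, so that $k>\kappa-\eps$. By \eqref{equ:Mk} we have $M_k\ge e^{(\alpha\eps/2-o(1))k}$, and so $M_k/k\to\infty$. Chebyshev's inequality and Lemma~\ref{lem:Variance} now yield
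\[
 \PP\big(\omega_\g(G_{n,p})<k\big)\le\PP(Z_k=0)\le\frac{\Var Z_k}{(\EE Z_k)^2}=o(1).
\]
For the last assertion, the case $\eps=\frac12$ shows that whp the integer $\omega_\g(G_{n,p})$ is at distance less than $1$ from $\kappa+\frac12$.
\end{proof}

\end{document}
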